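\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,230mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bF{\mathbb{F}}
\def\bL{\mathbb{L}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\1{\mathbf{1}}
\def\tpi{\widetilde{\pi}}
\newcommand{\Ymin}{Y^{\min}}
\newcommand{\dist}{\operatorname{dist}}

\title{Continuity problem for singular BSDE with arbitrary terminal values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a BSDE with a superlinear driver on a random time interval $[\![0,S]\!]$, with a terminal value $\xi\ge0$ that may be infinite. The continuity problem asks whether the minimal supersolution tends to $\xi$ at time $S$. For $\xi=\infty\cdot\1_A$ with $A$ arbitrary it was open, even for deterministic $S$ and a one dimensional Brownian filtration. We show that the answer is negative for every driver and for a Baire generic event $A$. We then give a necessary and sufficient condition for continuity, valid for every $\xi$, every solvable $S$ and a general filtration, when the driver does not depend on the jump component and has regular growth in $y$. If $S=T$ is deterministic and the driver is comparable to $-y^q$, the value $\infty\cdot\1_A$ is attained if and only if $A$ is the zero set of a bounded random variable $\zeta\geq 0$ with $\int_0^T\bE|\zeta-\bE[\zeta|\cF_t]|^p(T-t)^{-p}dt<\infty$, where $1/p+1/q=1$. For general drivers and all $q>1$ we prove that the limit at $S$ always exists, and that continuity holds whenever $A$ is a closed set of paths of a diffusion. We also characterize solvable stopping times and find the sharp condition on the law of $\tau$ for the terminal value $\infty\cdot\1_{\{\tau\le T\}}$.
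\end{abstract}

\vspace{0.3cm}
\noindent\textbf{2020 Mathematics Subject Classification.} 60H10, 60G40, 60G44, 60H30, 93E20.

\smallskip
\noindent\textbf{Keywords.} Backward stochastic differential equation, singular terminal condition, continuity problem, solvable stopping time, optimal liquidation.

\section{Introduction and definitions}

A backward stochastic differential equation (BSDE) whose driver decreases superlinearly can be solved from an infinite terminal value. Such singular BSDE were introduced in \cite{Po06,Po07} as a counterpart of reaction-diffusion equations with infinite boundary data. They also give the value of liquidation problems in which a position has to be closed on a prescribed event \cite{AJK,KP}.

We work in the framework of Samuel, Popier and Sezer \cite{SPS} and study
\begin{equation}\label{eq:bsde}
dY_t=-f(t,Y_t,Z_t,U_t)dt+Z_tdW_t+\int_\cE U_t(e)\tpi(de,dt)+dM_t,\qquad Y_S=\xi .
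\end{equation}
Here $S$ is a stopping time, $\xi$ takes values in $[0,\infty]$, and $f$ decreases in $y$ at least like $-y^q$ for some $q>1$. Throughout, $p$ is the H\"older conjugate of $q$. The solutions with terminal values $\xi\wedge k$ increase to the minimal supersolution $\Ymin$, which satisfies $\liminf_{t\uparrow S}\Ymin_t\ge\xi$. The \emph{continuity problem} is to decide whether
\begin{equation}\label{eq:cont}
\Ymin_{S-}:=\lim_{t\uparrow S}\Ymin_t=\xi\quad\text{a.s.}
\end{equation}
In that case we say that $\xi$ is \emph{attained}. By minimality, if $\xi$ is not attained then \eqref{eq:bsde} has no nonnegative solution that is continuous at $S$.

Property \eqref{eq:cont} is known for particular classes of terminal values. Markovian ones are treated in \cite{Po06,Po07,Po16,SPS,CDP2}, and smooth path functionals, for $q>3$, in \cite{MP}. The values
\[
\xi_1=\infty\cdot\1_{\{\tau\le S\}},\qquad \xi_2=\infty\cdot\1_{\{\tau>S\}},
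\]
where $\tau$ is a second stopping time, are treated in \cite{SKP,APS,SPS}. In the other direction, \cite{CDP1} shows that a Poisson jump can destroy continuity when $q\le2$. Describing all the attained terminal values is posed as an open problem in \cite{SKP}. It is posed again in \cite{SPS} for $\xi=\infty\cdot\1_A$, where it is noted to be open already for one Brownian motion and deterministic $S$.

Our results are as follows. Section \ref{s:limit} shows that the limit in \eqref{eq:cont} always exists. This removes the structural conditions on $f$ used in \cite{Po16} and \cite[Section 3]{SPS}.

Section \ref{s:general} contains the main result, Theorem \ref{t:main}. It identifies $\Ymin_{S-}$ for an arbitrary $\xi$ and gives a necessary and sufficient condition for \eqref{eq:cont}. For drivers comparable to $-y^q$, the condition is that some adapted nonincreasing process $X\ge0$ with $\bE[\int_0^S|\dot X_t|^pdt+X_S^p\xi]<\infty$ is still positive at time $S$ on $\{\xi<\infty\}$. When $S=T$ is deterministic the process can be eliminated (Theorem \ref{t:static}). In particular, $\infty\cdot\1_A$ is attained if and only if $A=\{\zeta=0\}$ a.s.\ for an $\cF_T$-measurable $\zeta$ with values in $[0,1]$ such that
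\begin{equation}\label{eq:besov}
\int_0^T\frac{\bE\big|\zeta-\bE[\zeta|\cF_t]\big|^p}{(T-t)^p}\,dt<\infty .
\end{equation}
Necessity is proved under Condition {\bf (C)} below, which excludes a dependence of $f$ on $U$. A sufficient condition of the same form holds for all drivers (Theorem \ref{t:suff}).

Section \ref{s:solv} characterizes solvable stopping times, a question raised in the conclusion of \cite{SPS}. Section \ref{s:markov} proves continuity, for every driver and every $q>1$, wherever $\xi$ is a locally bounded functional of the path of a diffusion. No ellipticity, Markov property or smoothness is needed. For jump diffusions we reach the threshold $q>2$ of \cite{CDP1}. Section \ref{s:xi} treats $\xi_1$ and $\xi_2$ and gives the exact condition on the law of $\tau$. Section \ref{s:fail} shows that, for every driver, most events $A$ lead to $\Ymin_{S-}=\infty$ a.s., and that such events can have arbitrarily small probability.

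Two of our ideas come from earlier work. The first is the verification inequality for the liquidation problem \cite{AJK,KP}. For $f(y)=-y|y|^{q-1}$ and $S=T$, \cite[Section 4]{SKP} already derives from that problem a pathwise sufficient condition and a separate necessary condition for continuity. The second is the initial trace theory of $\partial_tu-\Delta u+u^q=0$, which corresponds to the same driver and $\xi=g(W_T)$. In that theory the blow-up set is a closure, in the usual topology \cite{MV99} or in the fine topology of a Bessel capacity \cite{MV13,GV}. Markovian counterexamples for this driver are therefore implicit in those works, and Theorem \ref{t:static} is a path space analogue of their description. We use no PDE result. The step that lets us treat general drivers is Lemma \ref{l:drift}, in which small convex and concave perturbations of the identity absorb the dependence on $Z$ with no loss in the exponent $q$.

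\subsection{Bounded data}

The filtration $\bF=(\cF_t)_{t\ge0}$ is complete and right continuous. It carries a Brownian motion $W$ in $\bR^d$, $d\geq1$, and a Poisson random measure $\pi$ with intensity $\mu(de)dt$ and compensated version $\tpi$; we allow $\mu=0$. The local martingale $M$ is orthogonal to $W$ and $\tpi$. This means that $[M,W]=0$ and that, at the atoms of $\pi$, $\Delta M$ has conditional mean zero given the predictable $\sigma$-field and the mark \cite[Lemma III.4.24]{JS}. Solutions are stopped at $S$, and $0\cdot\infty=0$.

The driver $f(t,y,z,\psi)$, $\psi\in\bL^2_\mu$, is progressively measurable. We write
\[
f^0_t=f(t,0,0,\mathbf 0),\qquad F(t,y)=f^0_t-f(t,y,0,\mathbf 0),\qquad \Upsilon_t(j)=\sup_{|y|\le j}|F(t,y)|.
\]
The following conditions are assumed in the whole paper.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $f$ is continuous in $y$, and $y\mapsto f(t,y,z,\psi)-\chi y$ is nonincreasing for some constant $\chi$.
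\item\label{A2} $\bE\big[S+\int_0^S\Upsilon_t(j)dt\big]<\infty$ for every $j>0$.
\item\label{A3} There is $\vartheta\in\bL^2_\mu$ such that $f(t,y,z,\psi)-f(t,y,z,\psi')\le\int_\cE(\psi-\psi')\kappa\,d\mu$, where $\kappa=\kappa_t^{y,z,\psi,\psi'}$ is progressively measurable, $\kappa\ge-1$ and $|\kappa|\le\vartheta$.
\item\label{A4} $f$ is Lipschitz in $z$ with constant $L$.
\end{enumerate}
\begin{enumerate}[label=\textbf{(B\arabic*)}]
\item\label{B1} $f(t,y,z,\psi)\le f(t,0,z,\psi)-y^q/\eta_t$ for $y\ge0$, where $0<\eta_t\le\bar\eta$ and $\bar\eta$ is a constant.
\item $f^0$ is nonnegative and bounded.
\item\label{B3} For each bounded $\cF_S$-measurable $\xi\ge0$, \eqref{eq:bsde} has a solution with $Y$ bounded and nonnegative. These solutions are ordered like their terminal values.
\item\label{B4} $S$ is predictable, $S>0$, and $\cF_{S-}=\cF_S$.
\end{enumerate}
Condition \ref{B3} records what we need from the classical theory. It follows from the other conditions when $S$ is bounded \cite{KP0}. For unbounded $S$ it follows from the moment conditions on $S$ and $\Upsilon$ imposed in \cite{SPS}; see \cite[Proposition 5]{KP}. The bounds on $Y$ come from comparison with constants. By \ref{B4}, no local martingale jumps at $S$, so these solutions are continuous at $S$.

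\subsection{Singular terminal conditions}

For an $\cF_S$-measurable $\xi$ with values in $[0,\infty]$, let $Y^{(k)}$ be the solution with terminal value $\xi\wedge k$, and set
\[
\Ymin=\sup_kY^{(k)}.
\]
We write $Y^\infty$ for this process when $\xi\equiv\infty$. Thus $\Ymin\le Y^\infty$.

\begin{definition}\label{d:solv}
$S$ is \emph{solvable} if, almost surely, $Y^\infty$ is bounded on compact subsets of $[0,S)$.
\end{definition}

The definition in \cite{SPS} asks that $Y^\infty$ be a supersolution, which includes local integrability of some order $\ell>1$. That definition implies \ref{B4} and Definition \ref{d:solv}, and under it $\Ymin$ is the minimal supersolution \cite[Section 2]{SPS}. In the Brownian filtration the two definitions agree. Indeed the $Y^{(k)}$ are then continuous and are at most $n$ up to the time when $Y^\infty$ exceeds $n$, so the $L^2$ stability of BSDE applies up to that time.

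We keep track of the dependence of $f$ on $\psi$ through one exponent.

\begin{definition}
The exponent $r=1$ is \emph{admissible} if $f$ does not depend on $\psi$. An exponent $r\in(1,2]$ is admissible if $\vartheta\in\bL_\mu^{r/(r-1)}$. For admissible $r$ we set
\[
q_r=1+(q-1)/r,\qquad p_r=1+r(p-1).
\]
\end{definition}

The numbers $p_r$ and $q_r$ are H\"older conjugates. The value $r=2$ is always admissible, and every $r\in(1,2]$ is admissible if $\vartheta$ is bounded. From now on $r$ is any admissible exponent.

\section{Existence of the limit}\label{s:limit}

We say that a process $R$ has \emph{drift at least} $\gamma$ if $R-\int_0^{\cdot\wedge S}\gamma_tdt$ is a local submartingale, and define \emph{drift at most} $\gamma$ symmetrically. Put
\[
\phi_j(y)=\big((j-y)^+\big)^2,\qquad \Gamma_t(j)=\Upsilon_t(j)+\tfrac j2\big(L^2+\|\vartheta\|^2_{\bL^2_\mu}\big).
\]

\begin{lemma}\label{l:drift}
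Let $Y$ be a bounded nonnegative solution of \eqref{eq:bsde}. The following hold with constants $c,C>0$ and continuous, strictly increasing functions $\Psi,\Phi,\Psi_r$ that do not depend on $Y$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\phi_j(Y)$ has drift at least $-2j\Gamma(j)$.
\item Suppose that $f$ does not depend on $\psi$. Then $\Psi(Y)$ has drift at least $\frac14F(t,Y_t)-C$ and $\Phi(Y)$ has drift at most $3F(t,Y_t)+C$, where $y/2\le\Psi(y)\le y$ and $1+y\le\Phi(y)\le2(1+y)$.
\item $\Psi_r(Y)$ has drift at least $c\,\Psi_r(Y)^{q_r}-C$, where $y/2\le\Psi_r(y)\le(1+y)^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be convex on $[0,\infty)$ with a locally Lipschitz derivative, and let
\[
B_\phi(y,u)=\phi(y+u)-\phi(y)-\phi'(y)u\ge0 .
\]
It\^o's formula applies to $\phi$ \cite[Theorem IV.71]{Pr}. We have $d[Y]^c\ge|Z|^2dt$, and in the sum of the terms $B_\phi(Y_-,\Delta Y)$ we keep only the atoms of $\pi$. At these atoms $U$ is the conditional mean of $\Delta Y$. Hence $Y_-+U\ge0$, and Jensen's inequality shows that $\phi(Y)$ has drift at least
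\begin{equation}\label{eq:ito}
-\phi'(Y)f(t,Y,Z,U)+\tfrac12\phi''(Y)|Z|^2+\int_\cE B_\phi(Y,U(e))\mu(de).
\end{equation}

(a) Take $\phi=\phi_j$. The expression \eqref{eq:ito} is nonnegative when $Y\ge j$. When $w=j-Y>0$, \ref{A3} and \ref{A4} give
\[
f(t,Y,Z,U)\ge-\Upsilon_t(j)-L|Z|+\int_\cE\kappa U\,d\mu
\]
for some $\kappa\ge-1$ with $|\kappa|\le\vartheta$. Now $|Z|^2-2wL|Z|\ge-w^2L^2$, and
\[
B_\phi(Y,u)+2w\kappa u=\big((w-u)^+\big)^2-w^2+2w(1+\kappa)u\ge-w^2\kappa^2,
\]
because this convex function of $u$ is minimal at $u=-w\kappa$. Since $w\le j$, (a) follows.

(b) Fix $\theta\in(0,1)$ with $2-\theta<q$ and set
\[
\Psi(y)=y-\tfrac12\big((1+y)^\theta-1\big),\qquad \Phi(y)=y+(1+y)^\theta .
\]
Then $\frac12\le\Psi'\le1$, $1\le\Phi'\le2$ and $2\Psi''=-\Phi''=\theta(1-\theta)(1+y)^{\theta-2}$. Apply \eqref{eq:ito} to $\Psi$ and to $-\Phi$, use $|f(t,y,z)-f^0_t+F(t,y)|\le L|z|$, and optimize over $|z|$. The drift of $\Psi(Y)$ is at least $\frac12F(t,Y)-C(1+Y)^{2-\theta}$, and the drift of $\Phi(Y)$ is at most $2F(t,Y)+C(1+Y)^{2-\theta}$. By \ref{B1}, $F(t,y)\ge y^q/\bar\eta$, so $C(1+y)^{2-\theta}\le\frac14F(t,y)+C'$. This proves (b).

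(c) For $r=1$ take $\Psi_1=\Psi$. For $r>1$ take $\Psi_r(y)=x^r$ with $x=1+y$. Then $B_{\Psi_r}(y,u)=x^rb(u/x)$, where
\[
b(v)=(1+v)^r-1-rv\ge c\min(v^2,|v|^r),\qquad v\ge-1 .
\]
Young's inequality gives $r\vartheta|v|\le b(v)+C(\vartheta^2+\vartheta^{r/(r-1)})$ and $rx^{r-1}L|z|\le\frac12\Psi_r''(y)|z|^2+Cx^r$. Since $-f\ge F-f^0-L|z|-\int\vartheta|\psi|d\mu$, the expression \eqref{eq:ito} is at least
\[
rx^{r-1}y^q/\bar\eta-Cx^r\ge c\,x^{r-1+q}-C',\qquad y=Y_t .
\]
It remains to note that $r-1+q=rq_r$.
\end{proof}

\begin{theorem}\label{t:limit}
For every $\xi$, the process $\Ymin$ is c\`adl\`ag with values in $[0,\infty]$. In particular $\Ymin_{S-}$ exists, and $\Ymin_{S-}\ge\xi$. Moreover, if $\xi\ge j\1_A$ with $A\in\cF_S$, and $\sigma\le S$ is a stopping time, then
\begin{equation}\label{eq:lower}
\Ymin_\sigma\ge \ell(A,j,\sigma):=\frac j2\,\bP(A|\cF_\sigma)-\bE\Big[\int_\sigma^S\Gamma_t(j)dt\,\Big|\,\cF_\sigma\Big].
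\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{l:drift}(a) and \ref{A2}, the processes
\[
j^2-\phi_j(Y^{(k)}_t)+2j\,\bE\Big[\int_{t\wedge S}^S\Gamma_s(j)ds\,\Big|\,\cF_t\Big]
\]
are nonnegative c\`adl\`ag supermartingales, and they increase with $k$. The supremum of such a sequence is c\`adl\`ag by Meyer's theorem \cite[Theorem VI.18]{DM}. Hence $\Ymin\wedge j$ is c\`adl\`ag for every $j$. Next, $\Ymin_{S-}\ge Y^{(k)}_{S-}=\xi\wedge k$ for every $k$. Finally, for $k\ge j$, optional sampling gives
\[
j^2-2jY^{(k)}_\sigma\le\phi_j(Y^{(k)}_\sigma)\le j^2\big(1-\bP(A|\cF_\sigma)\big)+2j\,\bE\Big[\int_\sigma^S\Gamma_t(j)dt\,\Big|\,\cF_\sigma\Big],
\]
which implies \eqref{eq:lower}.
\end{proof}

\section{Arbitrary terminal conditions}\label{s:general}

\subsection{A sufficient condition}

\begin{definition}
Let $t_0\ge0$ be deterministic. A \emph{test process} started at $t_0$ is an adapted process $(D_t)_{t\ge t_0}$ with values in $[0,1]$ that vanishes on $\{S\le t_0\}$ and satisfies
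\[
D_t=D_{t_0}-\int_{t_0}^ta_sD_s\,ds,\qquad t_0\le t\le S,
\]
for a progressively measurable process $a\ge0$, called its \emph{rate}.
\end{definition}

On $\{S\le t_0\}$ we set $D_S=0$, and integrals from $t_0$ to $S$ are zero there. For a function $H(t,y)\ge0$ we write $H^*(t,a)=\sup_{y\ge0}(ay-H(t,y))$.

\begin{lemma}\label{l:verif}
Let $\Theta:[0,\infty)\to[0,\infty)$ be continuous, strictly increasing and unbounded, and let $H\ge0$ with $H(t,0)=0$. Suppose that, for every $k$, $\Theta(Y^{(k)})$ has drift at least $H(t,\Theta(Y^{(k)}))-C$. Let $\rho\le S$ be a stopping time, and let $D$ be a test process started at $t_0$ that vanishes on $\{\rho\le t_0\}$ and satisfies
\[
\bE\Big[\int_{t_0}^\rho D_tH^*(t,a_t)dt+D_\rho\Theta(\Ymin_\rho)\Big]<\infty .
\]
Then $D\,\Theta(\Ymin)$ is a.s.\ bounded on $[t_0,\rho)$, and $\Ymin_{S-}=\xi<\infty$ a.s.\ on $\{\rho=S,\ D_S>0\}$.
\end{lemma}

\begin{proof}
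We work on $\{\rho>t_0\}\in\cF_{t_0}$. Put $R^k=\Theta(Y^{(k)})$ and $I_t=\int_{t_0}^t(D_sH^*(s,a_s)+C)ds$. Since $H(t,R^k)-aR^k\ge-H^*(t,a)$, integration by parts shows that $DR^k+I$ is a local submartingale on $[\![t_0,\rho]\!]$. It is dominated by an integrable variable, so it is a uniformly integrable submartingale. Let $N$ be the c\`adl\`ag martingale closed by $D_\rho\Theta(\Ymin_\rho)+I_\rho$. Then $DR^k+I\le N$, and letting $k\to\infty$ gives
\[
D_t\Theta(\Ymin_t)\le N_t-I_t,\qquad t_0\le t<\rho .
\]
This proves the first claim. On $\{\rho=S,\ D_S>0\}$ let $t\uparrow S$. Since $N$ does not jump at $S$, we obtain $D_S\Theta(\Ymin_{S-})\le D_S\Theta(\xi)<\infty$. The inequality $\Ymin_{S-}\geq\xi$ is in Theorem \ref{t:limit}.
\end{proof}

\begin{theorem}\label{t:suff}
\begin{enumerate}[label={\rm(\roman*)}]
\item If a test process satisfies
\begin{equation}\label{eq:suff}
\bE\Big[\int_{t_0}^SD_ta_t^{p_r}dt+D_S\xi^r\Big]<\infty,
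\end{equation}
then $\Ymin_{S-}=\xi$ a.s.\ on $\{D_S>0\}$.
\item If $f$ does not depend on $\psi$, then $\Ymin_{S-}\in\{\xi,\infty\}$ a.s.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{l:verif} with $\rho=S$, $\Theta=\Psi_r$ and $H(y)=cy^{q_r}$. Then $H^*(a)$ is a multiple of $a^{p_r}$.

(ii) Fix $t_0$ and $j$. Let $\rho=\inf\{t\ge t_0:\Ymin_t>j\}\wedge S$ and $B=\{\rho>t_0\}$. On $[t_0,\rho)$ we have $Y^{(k)}\le j$, so there $\Phi(Y^{(k)})$ has drift at most $3\Upsilon(j)+C$. By monotone convergence,
\[
\bE[\1_B\Ymin_\rho]\le\Phi(j)+\bE\int_0^S(3\Upsilon_t(j)+C)dt<\infty .
\]
Lemma \ref{l:verif}, with $\Theta=\Psi$, $D=\1_B$ and $a=0$, gives $\Ymin_{S-}=\xi$ on $\{t_0<\rho=S\}$. As $t_0$ and $j$ run through the rationals, these events cover $\{\Ymin_{S-}<\infty\}$.
\end{proof}

When $S=T$ is deterministic, a stopping time $\sigma$ with $\bP(\sigma=T)=0$ defines a test process $D^\sigma$ as follows. It equals $1$ up to $\sigma$, and on $\{\sigma<T\}$ it equals $((T-t)/(T-\sigma))^{p_r}$ for $t\in[\sigma,T]$. It satisfies
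\begin{equation}\label{eq:Dsigma}
D^\sigma_T=\1_{\{\sigma>T\}},\qquad \int_0^TD^\sigma_ta_t^{p_r}dt=p_r^{p_r}(T-\sigma)^{-r(p-1)}\1_{\{\sigma<T\}} .
\end{equation}
Taking $\sigma=0$ and $\xi\equiv\infty$ in Lemma \ref{l:verif} recovers the known fact that $T$ is solvable.

\subsection{A necessary and sufficient condition}

Condition \ref{B1} bounds $F$ from below only. A converse to Theorem \ref{t:suff} needs the actual growth of $F$.

\begin{enumerate}[label=\textbf{(C)}]
\item $f$ does not depend on $\psi$. There are a constant $K\ge1$ and a progressively measurable function $h(t,y)\ge0$, continuous in $y\ge0$, such that $y\mapsto h(t,y)/y^q$ is nondecreasing on $(0,\infty)$ and
\[
h(t,y)\le F(t,y)\le h(t,K(1+y)),\qquad y\ge0 .
\]
\end{enumerate}
One can take $h=F$ whenever $F(t,y)/y^q$ is nondecreasing, which allows exponential growth. One can take $h=y^q/\eta_t$ whenever $F(t,y)\le C(1+y)^q/\eta_t$. Under {\bf (C)} we define the \emph{cost} of a test process by
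\[
J(D)=\bE\Big[\int_{t_0}^SD_th^*(t,a_t)dt+D_S\xi\Big].
\]
If $h=y^q/\eta_t$ and $X=D^{1/p}$, this is the liquidation cost
\[
J(D)=\bE\Big[\int_{t_0}^S((p-1)\eta_t)^{p-1}|\dot X_t|^pdt+X_S^p\xi\Big].
\]

\begin{theorem}\label{t:main}
Assume {\bf (C)}, let $S$ be solvable, and let $\xi$ be any terminal value.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $J(D)<\infty$, then $\Ymin_{S-}=\xi<\infty$ a.s.\ on $\{D_S>0\}$.
\item There is a test process $D$ started at $0$, positive on $[0,S)$, such that $J(D)<\infty$ and $\Ymin_{S-}=\infty$ a.s.\ on $\{D_S=0\}$.
\end{enumerate}
Consequently, $\xi$ is attained if and only if some test process of finite cost satisfies $D_S>0$ a.s.\ on $\{\xi<\infty\}$.
\end{theorem}

\begin{proof}
(i) Choose $\eps\in(0,1)$ with $\eps^{q-1}\le\frac14$. Then
\[
h(t,\eps\Psi(y))\le h(t,\eps y)\le\eps^qh(t,y)\le\tfrac\eps4F(t,y).
\]
By Lemma \ref{l:drift}(b), Lemma \ref{l:verif} applies with $\Theta=\eps\Psi$, $H=h$ and $\rho=S$. This step does not use solvability.

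(ii) Put $R^k=\Phi(Y^{(k)})$ and
\[
a^k_t=\frac{4h(t,KR^k_t)}{R^k_t},\qquad D^k_t=\frac1{1+\Ymin_0}\exp\Big(-\int_0^ta^k_sds\Big).
\]
Define $R$, $a$ and $D$ in the same way with $\Ymin$ in place of $Y^{(k)}$. Since $h(t,y)/y$ is continuous and nondecreasing, $a^k\uparrow a$ and $D^k\downarrow D$ on $[0,S]$, the first limit being taken for $t<S$. We have $h(t,y)\le\Upsilon_t(y)$ and $R\ge1$. Therefore $a$ is integrable on every subinterval of $[0,S)$ on which $\Ymin$ is bounded. By solvability, $D$ is a test process that is positive on $[0,S)$, and $D_S>0$ on $\{\Ymin_{S-}<\infty\}$.

It remains to bound $J(D)$. By Lemma \ref{l:drift}(b) and {\bf (C)}, $R^k$ has drift at most $3h(t,KR^k)+C$. Hence $D^kR^k$ has drift at most $-D^kh(t,KR^k)+C$. As $D^k_0R^k_0\le2$, we get
\[
\bE\Big[D^k_S(\xi\wedge k)+\int_0^SD^k_th(t,KR^k_t)dt\Big]\le2+C\,\bE[S].
\]
By Fatou's lemma the same bound holds for $D$, $\xi$ and $R$. Choose $\lambda$ with $\lambda^{q-1}=4K$. For $y\ge\lambda KR_t$,
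\[
\frac{h(t,y)}y\ge\lambda^{q-1}\frac{h(t,KR_t)}{KR_t}=a_t .
\]
Thus $h^*(t,a_t)\le\lambda KR_ta_t=4\lambda Kh(t,KR_t)$, and $J(D)<\infty$.

For the last statement, the ``if'' part follows from (i) and $\Ymin_{S-}\ge\xi$. The ``only if'' part follows from (ii).
\end{proof}

In particular, two drivers that satisfy {\bf (C)} with the same $h$ give the same limit $\Ymin_{S-}$ for every $\xi$. The term $f^0$ and the dependence on $z$ play no role.

\begin{theorem}\label{t:static}
Let $S=T$ be deterministic. Suppose that $f$ does not depend on $\psi$ and that $F(t,y)\le C(1+y)^q$ for $y\geq0$. Let $\mathcal Z(\xi)$ be the set of $\cF_T$-measurable variables $\zeta$ with values in $[0,1]$ that satisfy \eqref{eq:besov} and $\bE[\zeta^p\xi]<\infty$. Among the events $\{\zeta>0\}$, $\zeta\in\mathcal Z(\xi)$, there is a largest one up to null sets. On this event $\Ymin_{T-}=\xi<\infty$, and outside it $\Ymin_{T-}=\infty$. In particular, $\xi$ is attained if and only if some $\zeta\in\mathcal Z(\xi)$ is positive a.s.\ on $\{\xi<\infty\}$.
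\end{theorem}

\begin{proof}
Condition {\bf (C)} holds with $h=y^q/\bar\eta$. For a variable $\zeta$ write $e(t)=\|\zeta-\bE[\zeta|\cF_t]\|_p$. If $\zeta'$ is $\cF_t$-measurable, then $e(t)\le2\|\zeta-\zeta'\|_p$. In particular $e(t)\le2e(s)$ for $s\le t$.

Let $D$ be given by Theorem \ref{t:main}(ii), and put $X=D^{1/p}$ and $\zeta=X_T$. Then $\bE[\zeta^p\xi]<\infty$ and $e(t)\le2\int_t^T\|\dot X_s\|_pds$. Hardy's inequality yields
\[
\int_0^T\frac{e(t)^p}{(T-t)^p}dt\le(2q)^p\,\bE\int_0^T|\dot X_t|^pdt<\infty .
\]
So $\zeta\in\mathcal Z(\xi)$, and $\Ymin_{T-}=\infty$ on $\{\zeta=0\}$.

Conversely, let $\zeta\in\mathcal Z(\xi)$. Put $t_n=T(1-2^{-n})$ and $\zeta_n=\bE[\zeta|\cF_{t_n}]$. Let $X=\zeta_0$ on $[0,t_1]$, and for $n\ge1$ let $X$ go linearly from $\zeta_{n-1}$ to $\zeta_n$ on $[t_n,t_{n+1}]$. This process is adapted, and $X_T:=X_{T-}=\zeta$ by \ref{B4}. Since $\|\zeta_n-\zeta_{n-1}\|_p\le e(t_{n-1})$,
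\[
\bE\int_0^T|\dot X_t|^pdt\le C\sum_{n\ge0}2^{n(p-1)}e(t_n)^p\le C'+C'\int_0^T\frac{e(t)^p}{(T-t)^p}dt<\infty .
\]
The second inequality uses $e(t_n)\le2e(t)$ for $t\in[t_{n-1},t_n]$. The running minimum $\underline X$ of $X$ is absolutely continuous, its derivative is bounded in modulus by $|\dot X|$, and $\underline X_T\le\zeta$. Thus $D=\underline X^p$ is a test process of finite cost. On $\{\zeta>0\}$ the $\zeta_n$ are a.s.\ all positive and converge to $\zeta$, so $D_T>0$. Theorem \ref{t:main}(i) gives $\Ymin_{T-}=\xi<\infty$ on $\{\zeta>0\}$.
\end{proof}

The problem of writing a random variable as the time integral of an adapted process is studied in \cite{BSV,BZ}. For $p=2$, \eqref{eq:besov} is equivalent to the reachability condition of \cite{BSV}.

\begin{remark}\label{r:jump}
Theorems \ref{t:suff}(ii) and \ref{t:main} do not extend to drivers that depend on $\psi$. Let $q\le2$ and $S=T$. Let $\pi$ be a Poisson process of rate one with first jump time $\tau$, let $\xi=\infty\cdot\1_{\{\tau\le T\}}$, and take
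\[
f(y,\psi)=-y|y|^{q-1}-\omega(y)\psi^+,
\]
where $\omega$ is continuous and nondecreasing with values in $[0,1]$. After $\tau$ we have $Y^{(k)}=y_k$, where $y_k'=y_k^q$ and $y_k(T)=k$. Before $\tau$ we have $Y^{(k)}=u_k\le y_k$, where
\[
u_k'=u_k^q-(1-\omega(u_k))(y_k-u_k),\qquad u_k(T)=0 .
\]
Let $u=\lim u_k$. The function $y_\infty(t)=((q-1)(T-t))^{1-p}$ is not integrable. If $u(T-)<\infty$, then $u$ is bounded, and Fatou's lemma gives $\int_0^T(1-\omega(u))(y_\infty-u)dt<\infty$. This forces $\omega(u(T-))=1$. So for $\omega\equiv0$ we get $u(T-)=\infty$, which is the phenomenon found in \cite{CDP1}. For $\omega\equiv1$ we get $u\equiv0$. For $\omega(y)=y^+\wedge1$ we have $u_k\le1$, and so $u(T-)=1$. The three drivers have the same $F$, but on $\{\tau>T\}$ the limit $\Ymin_{T-}$ equals $\infty$, $0$ and $1$ respectively.
\end{remark}

\section{Solvable stopping times}\label{s:solv}

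\begin{theorem}\label{t:solv}
Under {\bf (C)}, $S$ is solvable if and only if there is a test process started at $0$ that is positive on $[0,S)$ and satisfies $D_S=0$ and $\bE\int_0^SD_th^*(t,a_t)dt<\infty$.
\end{theorem}

\begin{proof}
Take $\xi\equiv\infty$. If $S$ is solvable, Theorem \ref{t:main}(ii) provides $D$, and $J(D)<\infty$ forces $D_S=0$. Conversely, apply Lemma \ref{l:verif} as in the proof of Theorem \ref{t:main}(i). It shows that $D\Psi(Y^\infty)$ is bounded on $[0,S)$.
\end{proof}

For drivers comparable to $-y^q$, a stopping time is thus solvable exactly when it is the first zero of an adapted, nonincreasing, absolutely continuous process $X$ with $\bE\int_0^S|\dot X_t|^pdt<\infty$.

We now construct test processes for general drivers. Let $\Xi$ be an adapted process with values in a separable metric space $(E,\mathsf d)$. We introduce the following condition.

\begin{enumerate}[label=\textbf{(D)}]
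\item There are $\alpha\in(0,1]$ and $m>r(p-1)/\alpha$ such that, for every $N$,
\[
G_N=\sup_{0\le s<t\le N}\frac{\mathsf d(\Xi_s,\Xi_t)}{(t-s)^\alpha}\quad\text{satisfies}\quad\bE[G_N^m]<\infty .
\]
\end{enumerate}
By Kolmogorov's criterion, a diffusion with Lipschitz coefficients and deterministic starting point satisfies {\bf (D)} for every $q>1$ and every $r$.

\begin{lemma}\label{l:cutoff}
Assume {\bf (D)}. For $t_0\ge0$ and $\eps\in(0,1]$ let
\[
\sigma=\inf\{t\ge t_0:\ \mathsf d(\Xi_t,\Xi_{t_0})+t-t_0\ge\eps\}.
\]
There is an adapted process $D$ with $D_{t_0}=1$ and $\dot D=-aD$, $a\ge0$, which is positive exactly on $[t_0,\sigma)$ and satisfies $\bE\int_{t_0}^\sigma D_ta_t^{p_r}dt<\infty$.
\end{lemma}

\begin{proof}
The process
\[
\delta_t=\eps-\max_{t_0\le s\le t}\big(\mathsf d(\Xi_s,\Xi_{t_0})+s-t_0\big)
\]
decreases from $\eps$ to $0$ on $[t_0,\sigma]$. It is $\alpha$-H\"older there with constant $G=1+G_{t_0+1}$. Since $m\alpha>r(p-1)$, we can choose $\beta$ so large that
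\begin{equation}\label{eq:beta}
m(\alpha\beta-1)>\beta r(p-1).
\end{equation}
Put $a=\delta^{-\beta}$ before $\sigma$, $a=0$ afterwards, and $D_t=\exp(-\int_{t_0}^ta_sds)$. Let $\sigma_n$ be the first time that $\delta=\eps2^{-n}$. For $n\ge1$, the interval $[\sigma_{n-1},\sigma_n]$ has length at least $(\eps2^{-n}/G)^{1/\alpha}$, and $a\ge2^{(n-1)\beta}$ on it. Using $e^{-x}\le Cx^{-m\alpha}$ we obtain
\[
D_{\sigma_n}\le\exp\big(-c\,2^{n(\beta-1/\alpha)}G^{-1/\alpha}\big)\le CG^m2^{-nm(\alpha\beta-1)} .
\]
The last bound also holds for $n=0$. Hence $D$ tends to $0$ at $\sigma$. Moreover
\[
\int_{\sigma_n}^{\sigma_{n+1}}D_ta_t^{p_r}dt\le(2^{n+1}/\eps)^{\beta r(p-1)}\int_{\sigma_n}^{\sigma_{n+1}}a_tD_tdt\le C2^{n\beta r(p-1)}D_{\sigma_n}.
\]
By \eqref{eq:beta}, the sum over $n$ is at most $CG^m$.
\end{proof}

For an open set $V\subset E$ and rational $t_0\ge0$, $\eps\in(0,1]$, let $D^{t_0,\eps}$ be the process of Lemma \ref{l:cutoff} multiplied by the indicator of
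\[
\{t_0<S\}\cap\{\dist(\Xi_{t_0},E\setminus V)\ge\eps\}.
\]
It is a test process with two properties.
\begin{itemize}
\item If $D^{t_0,\eps}_t>0$, then $\Xi_t\in V$.
\item If $t\le S$ and $\Xi_t\in V$, then $D_t^{t_0,\eps}>0$ for some pair $(t_0,\eps)$ with $t_0<t$, or with $t_0=0$ when $t=0$.
\end{itemize}
The second property follows from the continuity of $\Xi$.

\begin{corollary}
Assume {\bf (D)}. If $S$ is the first exit time of $\Xi$ from an open set $V$, then $S$ is solvable.
\end{corollary}

\begin{proof}
Since $\Xi_S\notin V$, we have $D^{t_0,\eps}_S=0$. Lemma \ref{l:verif} with $\Theta=\Psi_r$ shows that $D^{t_0,\eps}\Psi_r(Y^\infty)$ is bounded on $[t_0,S)$. By the second property, $Y^\infty$ is bounded in a neighborhood of every $t\in[0,S)$.
\end{proof}

This was known for diffusions and bounded domains of class $C^2$ \cite{Po07,KP}. In a filtration with jumps, those hypotheses also give the additional integrability mentioned after Definition \ref{d:solv} \cite{KP}, which we do not claim here.

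\section{Markovian and path dependent terminal conditions}\label{s:markov}

\begin{theorem}\label{t:markov}
Let $\Xi$ be an adapted process with values in $E$. Assume either {\bf (D)}, or that $S=T$ is deterministic and
\begin{equation}\label{eq:kolm}
\bE\big[\mathsf d(\Xi_t,\Xi_T)^m\wedge1\big]\le C(T-t)^\gamma,\quad t<T,\qquad\text{for some }m>0,\ \gamma>r(p-1).
\end{equation}
If $V\subset E$ is open and $\bE[\xi^r\1_V(\Xi_S)]<\infty$, then $\Ymin_{S-}=\xi$ a.s.\ on $\{\Xi_S\in V\}$.
\end{theorem}

\begin{proof}
Under {\bf (D)}, each $D^{t_0,\eps}$ satisfies \eqref{eq:suff}, and the countably many events $\{D^{t_0,\eps}_S>0\}$ cover $\{\Xi_S\in V\}$. Theorem \ref{t:suff}(i) applies.

Now assume \eqref{eq:kolm}. Choose $\lambda>0$ with $\gamma'=\gamma-m\lambda>r(p-1)$, and let $t_n=T(1-2^{-n})$. By Markov's inequality,
\[
\bP\big(\mathsf d(\Xi_{t_n},\Xi_T)>2^{-n\lambda}\big)\le C2^{-n\gamma'} .
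\]
Hence $\Xi_{t_n}\to\Xi_T$ a.s., and the events
\[
B_n=\{\mathsf d(\Xi_{t_{n-1}},\Xi_{t_n})>2^{1-(n-1)\lambda}\}\in\cF_{t_n}
\]
satisfy $\bP(B_n)\le C2^{-n\gamma'}$. Let $\sigma_N$ be the first $t_n$ with $n>N$ such that $B_n$ occurs, and $\sigma_N=\infty$ if there is none. Then
\[
\bE\big[(T-\sigma_N)^{-r(p-1)}\1_{\{\sigma_N<T\}}\big]\le C\sum_n2^{nr(p-1)}\bP(B_n)<\infty .
\]
On $\{\sigma_N=\infty\}$ we have $\mathsf d(\Xi_{t_N},\Xi_T)\le\eps_N:=\sum_{n\ge N}2^{1-n\lambda}$. Start $D^{\sigma_N}$ at $t_N$ and multiply it by the indicator of $\{\dist(\Xi_{t_N},E\setminus V)>\eps_N\}$. The resulting test process vanishes at $T$ unless $\Xi_T\in V$, so it satisfies \eqref{eq:suff} by \eqref{eq:Dsigma}. By the Borel--Cantelli lemma, a.s.\ on $\{\Xi_T\in V\}$ it is positive at $T$ for all large $N$. Theorem \ref{t:suff}(i) applies again.
\end{proof}

\begin{corollary}\label{c:path}
Let $X$ be an adapted process in $\bR^n$ whose $\alpha$-H\"older constants on bounded intervals have moments of all orders, for some $\alpha\in(0,1]$. Let $\xi=g(S,X_{\cdot\wedge S})$, where $g$ is a Borel functional with values in $[0,\infty]$. Then, for every driver and every $q>1$, $\Ymin_{S-}=\xi$ a.s.\ on the event that $g$ is bounded in a neighborhood of $(S,X_{\cdot\wedge S})$ for the uniform topology. In particular, $\infty\cdot\1_{\{X_{\cdot\wedge S}\in A\}}$ is attained for every closed set of paths $A$.
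\end{corollary}

\begin{proof}
The process $\Xi_t=(t,X_{\cdot\wedge t})$ satisfies {\bf (D)} with $r=2$. Here $E$ is the product of $\bR_+$ with the space of continuous paths that have a limit at infinity, under the uniform norm. Apply Theorem \ref{t:markov} to the interior $V$ of $\{g\le j\}$, for $j=1,2,\dots$
\end{proof}

Corollary \ref{c:path} contains the Markovian theorem of \cite[Section 4]{SPS}. It does not need the $C^3$ boundary assumed there, and it gives a limit in place of a lower limit. It also covers $\xi_1$ for all $q>1$ when $\tau$ is the exit time of a diffusion from an arbitrary open set, since $\{\tau\le S\}$ is then a closed condition on the stopped path. In this respect it extends \cite[Section 5.3]{SPS}, which treats a Brownian motion leaving an interval.

For a jump diffusion with Lipschitz coefficients and square integrable jumps, \eqref{eq:kolm} holds with $m=2$ and $\gamma=1$. If $\vartheta$ is bounded, Theorem \ref{t:markov} then applies for all $q>2$, with $r$ close to $1$. Remark \ref{r:jump} shows that it fails for $q\le2$.

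\section{Terminal conditions $\xi_1$ and $\xi_2$}\label{s:xi}

\begin{theorem}\label{t:xi}
Let $\tau$ be a stopping time.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\bP(\tau=S)=0$, then $\xi_2$ is attained.
\item If $\bE[(Y^\infty_\tau)^r\1_{\{\tau\le S\}}]<\infty$, then $\xi_1$ is attained.
\item If $S=T$ and $\bE[(T-\tau)^{-r(p-1)}\1_{\{\tau\le T\}}]<\infty$, then $\xi_1$ is attained.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t:limit}, only the event $\{\xi=0\}$ needs attention. For (i), apply Theorem \ref{t:suff}(i) to the constant test processes $\1_{\{\tau\le t_0<S\}}$ with $t_0$ rational. For (ii), apply Lemma \ref{l:verif} with $\Theta=\Psi_r$, $t_0=0$, $\rho=\tau\wedge S$ and $D=\1_{\{\tau>0\}}$, noting that $\Ymin_\rho\le Y^\infty_\tau\1_{\{\tau\le S\}}$. For (iii), apply Theorem \ref{t:suff}(i) to $D^\tau$ and use \eqref{eq:Dsigma}.
\end{proof}

Part (i) is proved in \cite{APS} for deterministic $S$, and in \cite[Section 6]{SPS} for the Brownian filtration. In place of (ii), \cite[Section 5.1]{SPS} needs a moment of sufficiently large order $\varrho>1$. When $f$ does not depend on $\psi$, the first moment is enough. The next result shows that (iii) is then optimal.

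\begin{theorem}\label{t:law}
Under the assumptions of Theorem \ref{t:static}, let $\nu$ be a measure on $[T/2,T)$ of total mass less than one. Then $\xi_1$ is attained for every stopping time whose law restricted to $[0,T]$ is $\nu$ if and only if
\begin{equation}\label{eq:law}
\int(T-t)^{1-p}\nu(dt)<\infty .
\end{equation}
If \eqref{eq:law} fails, there is such a stopping time, in the filtration of the first coordinate $W^1$, for which $\Ymin_{T-}=\infty$ a.s.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{t:xi}(iii) with $r=1$. Suppose that \eqref{eq:law} fails. Let $t_n=T(1-2^{-n})$, and for $n\ge1$ put $I_n=[t_n,t_{n+1})$ and $w_n=1-\nu([T/2,t_n))$. Let $\tau_n$ be a function of $W^1_{t_n}-W^1_{t_{n-1}}$, with values in $I_n\cup\{\infty\}$, whose law on $I_n$ is $\nu/w_n$. Then $\tau=\min_n\tau_n$ is a stopping time. The event $\{\tau\ge t_n\}$ belongs to $\cF_{t_{n-1}}$ and has probability $w_n$, so $\tau$ has the required law.

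Let $D$ be given by Theorem \ref{t:main}(ii). It vanishes at $T$ on $\{\tau\le T\}$. On $\{\tau\in I_n\}$, H\"older's inequality applied to $D^{1/p}$ gives
\[
\int_0^TD_ta_t^pdt\ge(T-t_{n-1})^{1-p}D_{t_{n-1}} .
\]
Since $\tau_n$ is independent of $\cF_{t_{n-1}}$ and $D_T\le D_{t_{n-1}}\1_{\{\tau\ge t_n\}}$,
\[
\bE\big[D_{t_{n-1}}\1_{\{\tau\in I_n\}}\big]=\frac{\nu(I_n)}{w_n}\,\bE\big[D_{t_{n-1}}\1_{\{\tau\ge t_n\}}\big]\ge\nu(I_n)\,\bE[D_T].
\]
Also $T-t_{n-1}\le4(T-t)$ for $t\in I_n$. Summing over $n$, we get
\[
\infty>\bE\int_0^TD_ta_t^pdt\ge4^{1-p}\,\bE[D_T]\int(T-t)^{1-p}\nu(dt).
\]
Hence $D_T=0$ a.s., and so $\Ymin_{T-}=\infty$ a.s.
\end{proof}

\begin{remark}
For stopping times with a bounded density, the condition $q>2$ that \cite{APS} obtains for bounded coefficients is therefore sharp, even in the Brownian filtration.

The exponents in Theorem \ref{t:markov} are also sharp when $r=1$. Choose $\nu$ with $\nu([t,T))=c(T-t)^{p-1}$, so that \eqref{eq:law} fails, and let $\tau$ be as above. The process $\Xi_t=\1_{\{\tau\le t\}}$ satisfies the bound in \eqref{eq:kolm} with $\gamma=p-1$. The process $\Xi_t=\1_{\{\tau<T\}}(t\wedge T-\tau)^+/(T-\tau)$ has $\bE[G_N^m]<\infty$ for all $m<(p-1)/\alpha$. In both cases the conclusion of Theorem \ref{t:markov} fails for $\xi=\xi_1$ and $V=(-\infty,1)$.
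\end{remark}

\section{Terminal conditions that are not attained}\label{s:fail}

This section uses only Conditions {\bf (A)} and {\bf (B)}. We regard $\cF_S$, modulo null sets, as a complete metric space with distance $\bP(A\triangle B)$.

\begin{theorem}\label{t:fail}
For every driver and every $\eps\in(0,1)$, we have $\Ymin_{S-}=\infty$ a.s.\ for each of the following terminal values:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\xi=\infty\cdot\1_A$, for all $A$ in a dense $G_\delta$ subset of $\cF_S$;
\item $\xi=\infty\cdot\1_{\{\tau\le S\}}$, for some stopping time with $\bP(\tau\le S)\le\eps$ and $\bP(\tau=S)=0$;
\item some a.s.\ finite $\xi$ with $\bP(\xi>0)\le\eps$;
\item if $S=T$, $\xi=\infty\cdot\1_O(W^1_T)$ for some open set $O\subset\bR$ with $\bP(W^1_T\in O)\le\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S_i<S$ be stopping times that increase to $S$. With $\ell$ as in \eqref{eq:lower}, let $\cO_n$ be the set of $A\in\cF_S$ such that
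\begin{equation}\label{eq:On}
\bP\big(\ell(A,j,S_i)\le n\big)<2^{-n}\qquad\text{for some }j>0\text{ and some }i\ge n .
\end{equation}
The map $A\mapsto\ell(A,j,S_i)$ is nondecreasing and continuous in probability. Hence $\cO_n$ is open and contains every superset of each of its elements.

Suppose that, for every $n$, $\xi\ge j_n\1_{A_n}$ where $(A_n,j_n,i_n)$ satisfies \eqref{eq:On}. By \eqref{eq:lower} and the Borel--Cantelli lemma, $\Ymin_{S_{i_n}}>n$ for all large $n$. Since the limit at $S$ exists, $\Ymin_{S-}=\infty$ a.s.

We next show that $\cO_n$ contains events of probability at most $\epsilon$, for any $\epsilon\in(0,1)$. Choose $j$ with $j\epsilon/2\ge n+2$. Then choose $i\ge n$ and $u>0$, in this order, such that
\[
\bE\int_{S_i}^S\Gamma_t(j)dt<2^{-n-1},\qquad \frac j2\,\bP(S_i+u\ge S)<2^{-n-1}.
\]
Let $x$ be the number that a standard normal variable exceeds with probability $\epsilon$, and set
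\begin{equation}\label{eq:A}
A=\{W^1_{S_i+u}-W^1_{S_i}>x\sqrt u\}\cap\{S_i+u<S\}\in\cF_{S_i+u}\cap\cF_S .
\end{equation}
Then $\bP(A)\le\epsilon$ and $\bP(A|\cF_{S_i})\ge\epsilon-\bP(S_i+u\ge S|\cF_{S_i})$. So $\ell(A,j,S_i)\ge n+2-\Lambda$, where $\Lambda\ge0$ and $\bE[\Lambda]<2^{-n}$. Markov's inequality gives \eqref{eq:On}.

(i) For any $B\in\cF_S$, the event $B\cup A$ lies in $\cO_n$ and is within distance $\epsilon$ of $B$. So $\cO_n$ is dense, and $\bigcap_n\cO_n$ is a dense $G_\delta$ by Baire's theorem.

(ii) and (iii) Let $A_n$ be the event \eqref{eq:A} for $\epsilon=\eps2^{-n}$, $n\ge1$, with parameters $j_n,i_n,u_n$. Almost surely only finitely many $A_n$ occur. For (iii) take $\xi=\sum_nj_n\1_{A_n}$. For (ii) let $\tau_n=S_{i_n}+u_n$ on $A_n$ and $\tau_n=\infty$ elsewhere, and take $\tau=\inf_n\tau_n$. Then $\{\tau\le S\}=\{\tau<S\}=\bigcup_nA_n$ a.s.

(iv) Take the $S_i$ deterministic. Let $O^s=\bigcup_{l\in\mathbb Z}(ls,(l+\epsilon)s)$. For fixed $t<T$, $\bP(W^1_T\in O^s|\cF_t)\to\epsilon$ a.s.\ as $s\to0$. With $j$ and $i$ as above, the event $\{W^1_T\in O^s\}$ therefore satisfies \eqref{eq:On} and has probability at most $2\epsilon$ when $s$ is small. Let $O$ be the union over $n\ge1$ of these sets, with $\epsilon=\eps2^{-n-1}$.
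\end{proof}

Part (ii) shows that $\xi_1$, unlike $\xi_2$, needs a hypothesis on $\tau$ beyond $\bP(\tau=S)=0$. Part (iv) shows that ``closed'' cannot be replaced by ``open'' in Corollary \ref{c:path}.

\section{Conclusion}

The minimal supersolution of \eqref{eq:bsde} always has a limit at the terminal time, but for a generic event $A$ this limit is not $\infty\cdot\1_A$. Under Condition {\bf (C)}, Theorem \ref{t:main} determines the limit for every terminal value and Theorem \ref{t:solv} determines the solvable stopping times. This includes the Brownian problem posed in \cite{SKP,SPS}.

For drivers outside {\bf (C)}, in particular those that depend on the jump component, we have only sufficient conditions for continuity. Remark \ref{r:jump} shows that an exact criterion for them must take that dependence into account. We have also kept the assumption of \cite{SPS} that $\eta$ and $f^0$ are bounded. For deterministic terminal times, \cite{Po16,MP,APS} allow moment conditions instead, and we have not treated that case.

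\end{document}
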